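# Compactly supported eigenfunctions of sub-Laplacians and unique continuation for fractional powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Zuily proved unique continuation for fractional powers of Hörmander sums of squares with analytic coefficients, and left the smooth case open. We show that the smooth statement is true in dimensions $d\le2$ and false in every dimension $d\ge3$, even for coefficients lying in all Gevrey classes of order greater than one. Moreover, any Hörmander system that is nowhere elliptic in an open set acquires a compactly supported eigenfunction after a change of metric and a diffeomorphism, both supported in that set. We also extend Bahouri's non-uniqueness theorem to all such systems, with real potentials.

## 1. Introduction

A *Hörmander system* is a family $X=(X_1,\dots,X_r)$ of smooth real vector fields on $\mathbb R^d$ whose Lie algebra has rank $d$ at every point. Put
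$$P=P_X=\sum_j X_j^*X_j,\qquad D_x=\operatorname{span}\{X_j(x)\},$$
with adjoints taken for Lebesgue measure. Powers of $P$ are those of the Friedrichs extension. We study the property

$$(\mathrm U_s)\qquad u\in \operatorname{Dom}(P^s)\text{ and } u=P^su=0\text{ on a nonempty open set}\ \Longrightarrow\ u=0 .$$

### Known results

* Burq and Zuily [BZ] proved $(\mathrm U_s)$ for $0<s<1$ when the $X_j$ are real analytic. They state the case of smooth fields as an open question.
* Dairbekov [Da] treats the Heisenberg groups. Lin and Liu [LiL] treat all positive non-integer powers, and their finite sums, of smooth uniformly elliptic operators.
* Solutions of $Pu=\lambda u$ on a connected open set have unique continuation from open subsets in three cases: $P$ is elliptic (Aronszajn [Ar]); the fields are analytic (Bony [Bo]); $d=2$ (Watanabe [Wa]).
* Bahouri [Ba] found smooth potentials $V$ for which $P+V$ fails local unique continuation. Her theorem requires a geometric condition, which covers systems of rank $d-1$ in dimensions $3$ and $4$. See [LL, §1.3.1] for a survey.

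Bahouri's examples do not decide $(\mathrm U_s)$. They are local and involve a potential, whereas $(\mathrm U_s)$ is a global statement about $P$ itself.

### New results

If $0\ne u\in C_c^\infty$ and $Pu=\lambda u$, then $P^su=\lambda^su$, so $(\mathrm U_s)$ fails for every $s>0$. Our main theorem says that, up to diffeomorphism, this happens for every sub-Riemannian distribution of less than full rank.

**Theorem 1.** *Let $X$ be a Hörmander system, and let $U$ be a nonempty open set with $D_x\neq\mathbb R^d$ for all $x\in U$. There exist a smooth field $g$ of positive definite $r\times r$ matrices and a diffeomorphism $\kappa$ of $\mathbb R^d$, both equal to the identity outside a compact subset of $U$, with the following property. For the Hörmander system $\widetilde X_i=\kappa_*\big(\sum_j g_{ij}X_j\big)$, the operator $P_{\widetilde X}$ has a nonzero eigenfunction in $C_c^\infty(U)$.*

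In the next result the fields are left unchanged. Where $D$ has constant rank, let $\mathcal C\subset D$ be the kernel of the Levi form $(Y,Y')\mapsto [Y,Y']\bmod D$.

**Theorem 2.** *Let $X$ and $U$ be as in Theorem 1.*

*(a) There are a real $V\in C_c^\infty(U)$ and a real smooth solution of $Pu=Vu$ on $\mathbb R^d$ that vanishes on a nonempty open set and equals $1$ outside a compact subset of $U$.*

*(b) Suppose that $D$ has constant rank and $\mathcal C=0$ in $U$. Then there are real $u,V\in C_c^\infty(U)$ with $u\ne0$ and $Pu=Vu$, and $g$ in Theorem 1 can be taken scalar.*

Part (a) removes the geometric condition from Bahouri's theorem. It applies, for example, to every non-abelian Carnot group. Part (b) applies to every contact structure, in particular to every Heisenberg group $\mathbb H^n$.

Next, analyticity in [BZ] cannot be relaxed to any Gevrey regularity. Write $G^{1+}=\bigcap_{\sigma>1}G^\sigma$, where $G^\sigma$ is the Gevrey class of order $\sigma$.

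**Theorem 3.** *For every $d\geq3$ there is a Hörmander system of step two on $\mathbb R^d$, with coefficients in $G^{1+}$, such that $P=-\Delta$ outside a compact set and $P$ has a nonzero eigenfunction in $C_c^\infty(\mathbb R^d)$.*

Finally, in the positive direction, non-uniqueness for the equations $Pv=\lambda v$ is the only obstruction to $(\mathrm U_s)$.

**Theorem 4.** *Let $X$ be a Hörmander system, $\omega$ a nonempty open set, and $s\in(0,\infty)\setminus\mathbb N$. Suppose that for each $\lambda\ge0$, the only tempered solution of $Pv=\lambda v$ vanishing on $\omega$ is $v=0$. If $u\in L^2(\mathbb R^d)$ vanishes on $\omega$ and $(P^s\varphi,u)=0$ for all $\varphi\in C_c^\infty(\omega)$, then $u=0$.*

*The hypothesis holds for every $\omega$ in each of the following cases:*

*(i) $d\le2$;*

*(ii) there is a connected dense open set, near each point of which either $P$ is elliptic or the fields are analytic.*

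Case (ii) contains the theorem of Burq and Zuily. Theorems 3 and 4 answer their question: **for non-integer $s>0$, property $(\mathrm U_s)$ holds for all smooth Hörmander systems on $\mathbb R^d$ if and only if $d\le2$.**

### Methods and credit

Theorems 1 and 2 are proved in §§2–5. We superpose, with random coefficients, localized approximate solutions of the kind introduced by Hörmander [H1]. They are localized by a large momentum annihilating $D$, a mechanism related to the spiralling geodesics of [Le]. The sum is small only on a thin set. We remove the error near its zeros by solving a Dirichlet problem on that set, and then divide.

Theorem 3 (§6) is an explicit gluing of modes in the tradition of Pliś, Miller and Filonov [Pl, Mi, Fi]. Theorem 4 (§7) combines the moment argument of [FGKU], in the resolvent form of [LiL], with a generalized eigenfunction expansion [Be].

## 2. The local setting

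We write $\|\cdot\|$ for the $L^2$ norm and $Xv=(X_jv)_j$. For real $\eta\in C_c^\infty$ and smooth $v$,
$$\|X(\eta v)\|^2=\int|X\eta|^2|v|^2+\operatorname{Re}\int\eta^2\,\bar v\,Pv. \tag{2.1}$$

We use the hypoellipticity of $P-\lambda$ and the standard subelliptic estimates ([H2], [H3, §22.2]). For each bounded open set there is $\epsilon>0$ such that, for test functions $\varphi$ supported there and all $t\ge0$,
$$\|\varphi\|_{H^\epsilon}\le C(\|X\varphi\|+\|\varphi\|),\qquad 
\|\varphi\|_{H^{t+\epsilon}}+\|X\varphi\|_{H^{t+\epsilon}}\le C_t(\|P\varphi\|_{H^t}+\|\varphi\|_{H^t}).$$

In Theorems 1 and 2 we may shrink $U$ to a small ball. The first estimate, Sobolev embedding and Hölder's inequality then give $q\in(1,\infty)$ with
$$\|\varphi\|_{L^{2q/(q-1)}}\le C\|X\varphi\|,\qquad\varphi\in C_c^\infty(U). \tag{2.2}$$
The second estimate gives, for each multi-index $\beta$, constants $C,m$ such that
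$$|\partial^\beta v(x)|\le CR^{-m}\big(\|v\|_{L^2(B(x,R))}+\|Pv\|_{C^m(B(x,R))}\big) \tag{2.3}$$
whenever $v$ is smooth in $B(x,R)\subset U$. To see this, start from (2.1), apply the estimate to $\eta v$ for finitely many nested cutoffs, and finish with Sobolev embedding. Each step costs a power of $R^{-1}$, because $[P,\eta]v=-2X\eta\cdot Xv+(P\eta)v$.

We also choose $U$ so that the following hold near $\overline U$.

* $D$ and $\mathcal C$ have constant rank. By Hörmander's condition, $\mathcal C\ne D$.
* $D$ has a frame $(E_i)$ with $\sum E_i\otimes E_i=\sum X_j\otimes X_j$. Thus $P=\sum E_i^*E_i$ there.
* The annihilator of $D$ has a frame of one-forms $(\alpha_l)$.
* Some linear function $\ell$ satisfies $|X\ell|>0$.

Set
$$Z_{lj}=\sum_i\alpha_l([E_i,E_j])\,E_i .$$
These fields span the orthogonal complement of $\mathcal C$ in $D$, for the metric in which $(E_i)$ is orthonormal.

**Definition.** A bounded Lipschitz function $\rho$ on $\mathbb R^d$ is *adapted* to a finite family of vector fields if there are a constant $C>0$ and a compact set $\mathcal K\subset T^*\mathbb R^d$, with projection $\Sigma=\{0\le\rho\le1\}$, such that every $(y,\nu)\in\mathcal K$ has two properties. First, $\nu$ does not annihilate all the fields at $y$. Second,
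$$\rho(x)\ge\rho(y)+\nu\cdot(x-y)-C|x-y|^2\qquad\text{for all }x. \tag{2.4}$$

The main step, proved in §§3–4, is the following.

**Proposition 5.** *Let $\rho$ be adapted to $(Z_{lj})$, with $\Sigma\subset U$. There are real $u,V\in C^\infty(\mathbb R^d)$ such that $Pu=Vu$, $\operatorname{supp}V\subset\Sigma$, $u=0$ on $\{\rho\le0\}$, and $u=1$ on $\{\rho\ge1\}$.*

Adapted functions can be produced by a sup-convolution along flows.

**Lemma 6.** *Let $Y_1,\dots,Y_m$ satisfy Hörmander's condition near the closure of an open ball $B\ni x_0$. There is a function $\rho$ adapted to $(Y_j)$ such that $\rho(x_0)=2$ and $\{\rho\ge0\}$ is a compact subset of $B$.*

*Proof.* Multiply the $Y_j$ by a smooth function that is positive in $B$ and zero elsewhere, and extend the indexing periodically. Choose a smooth $\phi:\mathbb R^d\to[-1,2]$ with $\phi(x_0)=2$ and $\phi=-1$ outside $B$. Put
$$\Phi_t=e^{t_NY_N}\circ\dots\circ e^{t_1Y_1},\qquad \rho(x)=\max_{t\in\mathbb R^N}\big(\phi(\Phi_tx)-\epsilon|t|^2\big).$$
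By Chow's theorem, each point of $B$ is sent to $x_0$ by some such composition of flows. By compactness, we can fix $N$ large and $\epsilon>0$ small so that $\rho>1$ on $\{0\le\phi\le1\}$.

Maximizers satisfy $\epsilon|t|^2\le3$, so $\rho$ is the maximum of a family bounded in $C^2$. Hence $\rho$ is Lipschitz, and (2.4) holds with $\nu=d(\phi\circ\Phi_t)(y)$ for any maximizer $t$ at $y$. Also $\rho(x_0)=2$, and $\rho=-1$ outside $B$. The pairs $(y,\nu)$ obtained in this way with $y\in\Sigma$ form a compact set.

If $y\in\Sigma$, then $t=0$ is not a maximizer. Otherwise $\phi(y)=\rho(y)\in[0,1]$, which forces $\rho(y)>1$. Let $t_k$ be the first nonzero coordinate of a maximizer. Differentiating in $t_k$ gives $\nu(Y_k(y))=2\epsilon t_k\neq0$. ∎

## 3. Localized approximate solutions

Fix $\rho$ as in Proposition 5. On $\Omega=\{\rho>0\}$ put
$$L=1/\rho,\qquad T=e^{L},\qquad w=e^{-T}.$$
Then $|\nabla T|\le CL^2T\le C'T^2$ almost everywhere. For a small fixed $c>0$ it follows that
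$$B(x,cT(x)^{-2})\subset\Omega,\quad\text{and}\quad |T-T(x)|\le1\text{ on this ball}. \tag{3.1}$$

**Lemma 7.** *For each $n\ge1$ there is $L_n$ with the following property. If $y\in\Omega$ and $L(y)\ge L_n$, there is a complex-valued $b\in C_c^\infty(\Omega)$, supported where $|L-L(y)|\le1$, such that*
$$|\partial^\beta b|\le T(y)^{2|\beta|+1}w,\qquad|\partial^\beta Pb|\le T(y)^{-n}w\qquad(|\beta|\le n),$$
*and $|b|\ge w/4$ on $B(y,T(y)^{-2})$.*

*Proof.* In this proof $L$ and $T$ denote the values at $y$. Constants are independent of $y$ but may depend on $n$. Choose $\nu$ with $(y,\nu)\in\mathcal K$, and let $p(x,\xi)=\sum_j\xi(E_j(x))^2$.

*Step 1: the phase.* We construct
$$Q(x)=\zeta\cdot(x-y)+\tfrac12(x-y)\cdot H(x-y),$$
with $H$ complex symmetric, such that
$$\operatorname{Re}\zeta=\nu,\quad \operatorname{Re}H=-2L^3I,\quad|\zeta|+|H|\le CL^3, \tag{3.2}$$
and such that $p(x,dQ(x))$ vanishes at $y$ together with its gradient.

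Put $\nu_j=\nu(E_j(y))$. By compactness of $\mathcal K$, for some $l$ the vector $e=(\nu(Z_{lj}(y)))_j$ has length at least $c>0$. Hence the length of $(\nu_j)$ is also bounded below. Antisymmetry of the bracket gives $\sum e_j\nu_j=0$.

Choose a bounded real covector $\eta$ such that $(\eta_j)=(\eta(E_j(y)))$ is the positive multiple of $e$ with the same length as $(\nu_j)$. For $t\in\mathbb R$ set
$$\zeta=\nu+i\eta+it\alpha_l(y),\qquad\zeta_j=\nu_j+i\eta_j .$$
Then $p(y,\zeta)=\sum\zeta_j^2=0$. The vector $v=p_\xi(y,\zeta)=2\sum\zeta_jE_j(y)$ does not depend on $t$. Its real and imaginary parts are bounded and uniformly linearly independent. Moreover
$$\bar v\cdot p_x(y,\zeta)=4\sum_{i,j}\bar\zeta_i\zeta_j\,\zeta\big((E_i\cdot\partial)E_j\big).$$
The real part of this expression is affine in $t$, with bounded constant term and slope
$$-4\sum_{i,j}\nu_i\eta_j\,\alpha_l([E_i,E_j])=-4\sum_j\eta_je_j\le-c .$$
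So we can choose $t=O(L^3)$ with $\operatorname{Re}(\bar v\cdot p_x)=2L^3|v|^2$.

Put $v'=-i(2L^3v-p_x)$. Then $\bar v\cdot v'$ is real, that is, $\operatorname{Re}v\cdot\operatorname{Im}v'=\operatorname{Im}v\cdot\operatorname{Re}v'$. This is exactly the compatibility condition for a real symmetric matrix $S$ with $Sv=v'$, and we can take $S=O(L^3)$. The matrix $H=-2L^3I+iS$ satisfies $p_x+Hv=0$, as required.

*Step 2: comparison with the weight.* Put
$$\tau=L^2T,\qquad\epsilon=\tau^{-1/2},\qquad x=y+\epsilon z .$$
We work in $|z|\le L$, that is, $|x-y|\le T^{-1/2}$. There $1/\rho(x)=L+o(1)$ as $L\to\infty$.

The function $F(t)=-e^{1/t}$ satisfies $F'(\rho(y))=\tau$, and $|F''|\le CL^2\tau$ between $\rho(y)$ and $\rho(x)$. By (2.4),
$$\log w(x)\ge\log w(y)+\tau\nu\cdot(x-y)-CL^2|z|^2 .$$
With (3.2), this gives for large $L$
$$w(y)\,|e^{\tau Q(x)}|\le w(x)\,e^{-|z|^2}. \tag{3.3}$$

*Step 3: the amplitude.* We have
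$$\mathcal L:=-\epsilon^3e^{-\tau Q}Pe^{\tau Q}=p_\xi(x,dQ)\cdot\partial_z+\epsilon^{-1}p(x,dQ)-\epsilon\,(PQ)-\epsilon^3P .$$
Since $\partial_x=\epsilon^{-1}\partial_z$, Step 1 and Taylor expansion at $y$ give, for any $J$,
$$\mathcal L=v\cdot\partial_z+\sum_{j=1}^J\epsilon^j\mathcal L_j+\epsilon^{J+1}\mathcal R_J .$$
Here $\mathcal L_j$ and $\mathcal R_J$ are differential operators in $z$ of order at most two. The coefficients of $\mathcal L_j$ are polynomials of degree at most $j+1$, whose own coefficients are bounded by powers of $L$. Each $z$-derivative of the coefficients of $\mathcal R_J$ is bounded by a power of $L$ on $|z|\le L$.

On polynomials, $v\cdot\partial_z$ has the right inverse
$$f\mapsto\int_0^{\bar v\cdot z/|v|^2}f(z-tv)\,dt ,$$
which is uniformly bounded in each degree. Use it to solve
$$a_0=1,\qquad v\cdot\partial_za_k=-\sum_{j=1}^k\mathcal L_ja_{k-j}\quad(1\le k\le J),$$
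and put $a=\sum_{k\le J}\epsilon^ka_k$. On $|z|\le L$, with any fixed number of derivatives,
$$a=1+O(\epsilon L^{C}),\qquad\mathcal La=O(\epsilon^{J+1}L^{C}).$$

Take $\chi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$, and set
$$b=w(y)\,\chi(z/L)\,a(z)\,e^{\tau Q}.$$
Each $x$-derivative costs at most $C\tau L^C=o(T^2)$. The terms containing a derivative of $\chi$ gain a factor $e^{-L^2/4}=T^{-L/4}$ from (3.3). Choosing first $J$ and then $L_n$ large gives both upper bounds.

On $B(y,T^{-2})$ we have $\tau\operatorname{Re}Q=o(1)$ and $w(x)/w(y)=1+o(1)$. This gives the lower bound. ∎

## 4. Proof of Proposition 5

Call $h\in C^\infty(\Omega)$ *moderate* if for each $\beta$ there is $m$ with $\partial^\beta h=O(T^mw)$. Call it *negligible* if $\partial^\beta h=O(T^{-m}w)$ for all $\beta$ and all $m$.

### Step 1: a random sum

We may assume that $L_n$ increases to infinity. Fix an integer $k_0\ge\max(L_1,3)$. For each integer $k\ge k_0$, choose a maximal $e^{-2k-2}$-separated subset of $\{k\le L<k+1\}$. It has $O(e^{2dk})$ points. Enumerate all these points as $y_1,y_2,\dots$.

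Let $b_j$ be given by Lemma 7 at $y_j$, with the largest $n$ such that $L_n\le L(y_j)$. Choose also a real smooth $b_0$ equal to $1$ on $\{\rho\ge1/k_0\}$ and to $0$ on $\{\rho\le1/(2k_0)\}$. These functions have three properties:

* Their supports are locally finite in $\Omega$, and each $x$ lies in $O(T(x)^{2d})$ of them.
* For each $x\in\Omega$, some $j\geq0$ satisfies $|b_j(x)|\ge w(x)/4$.
* For each $n$, all but finitely many $b_j$ satisfy the estimates of order $n$ in Lemma 7.

Let $c_j$ be independent and uniformly distributed in the complex unit disc, and put
$$u_0=\operatorname{Re}\sum_{j\ge0}c_jb_j,\qquad f=Pu_0 .$$
For every choice of the $c_j$, the function $u_0$ is moderate and $f$ is negligible.

Fix $x$, choose $j$ with $|b_j(x)|\ge w(x)/4$, and condition on the other coefficients. This shows that $u_0(x)/w(x)$ has a probability density bounded by $4$. Hence $\mathbb E\,(w(x)/|u_0(x)|)^{1/2}\le C$, uniformly in $x$. By Tonelli's theorem we can fix the $c_j$ so that $\operatorname{Re}c_0\ne0$ and
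$$\int_{\{0<\rho<1\}}(w/|u_0|)^{1/2}\,dx<\infty. \tag{4.1}$$
On $\{\rho\ge1\}$ we have $u_0=\operatorname{Re}c_0$.

### Step 2: a thin neighbourhood of the zero set

With $q$ from (2.2), put $A=d+1+8q$ and
$$\sigma=\Big(b_0^2+\sum_{j\ge1}T(y_j)^{-2A}|b_j|^2\Big)^{1/2},\qquad\gamma=u_0/\sigma .$$
Then
$$cT^{-A}w\le\sigma\le CT^{-8q}w. \tag{4.2}$$
Each derivative of $\sigma^2$ is $O(T^mw^2)$ for some $m$. So $\gamma$ is smooth in $\Omega$, and each of its derivatives is bounded by a constant times a power of $T$.

Let $0<3\delta<|\operatorname{Re}c_0|$. The set $\{|\gamma|<3\delta\}$ then lies in $\{0<\rho<1\}$. On it, (4.2) gives $T^{4q}\le C\delta^{1/2}(w/|u_0|)^{1/2}$. By (4.1), the $L^q$ norm of $|XT|^2\le CT^4$ on this set tends to zero with $\delta$. By Hölder's inequality and (2.2), we can fix $\delta$ so that
$$\int|XT|^2\varphi^2\le\tfrac18\|X\varphi\|^2\qquad\text{for real }\varphi\in C_c^\infty(\{|\gamma|<3\delta\}). \tag{4.3}$$

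Next we arrange a regular boundary. Lemma 6, applied to $X$, gives every point arbitrarily small compact neighbourhoods of the form $\{\rho'\ge0\}$, with $\rho'$ adapted to $X$. Cover $\{|\gamma|\ge3\delta\}$ by a family of such sets that is locally finite in $\Omega$ and contained in $\{|\gamma|>2\delta\}$. Let $G$ be the complement of their union in $\Omega$. Then $G$ is open and
$$\{|\gamma|\le2\delta\}\subset G\subset\{|\gamma|<3\delta\}.$$

Each $x_0\in\partial G\cap\Omega$ satisfies $\rho'(x_0)=0$ for one of these functions $\rho'$. By (2.4), the set $\{\rho'\ge0\}$ contains a closed ball with $x_0$ on its boundary, whose normal at $x_0$ does not annihilate $D_{x_0}$. After shrinking, this ball meets $\overline G$ only at $x_0$.

### Step 3: the correction

Let $H_0(G)$ be the completion of the real test functions on $G$ in the norm $\|X\varphi\|$. By (2.2) there is a unique weak solution $v\in H_0(G)$ of $Pv=f$ in $G$. It is smooth in $G$. Extend it by zero.

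**(a) $v$ is bounded, and continuous in $\Omega$.** We use barriers, as in [Bo]. Suppose that $h$ is smooth, that $h\ge0$ on $G$, and that $Ph\ge|f|$ on $G\cap\{|v|>h\}$. Testing with $(\pm v-h)_+\mathbf 1_G\in H_0(G)$ gives $|v|\le h$ in $G$.

For large $K$,
$$Pe^{K\ell}=e^{K\ell}\big(KP\ell-K^2|X\ell|^2\big)<0\quad\text{on }\overline U.$$
So the choice $h=C(C'-e^{K\ell})$, with $C,C'$ large, shows that $v$ is bounded.

Let $x_0\in\partial G\cap\Omega$, let $x_1$ be the centre of the exterior ball from Step 2, and put
$$h_0=e^{-K|x_0-x_1|^2}-e^{-K|x-x_1|^2}.$$
Then $h_0>0$ on $\overline G\setminus\{x_0\}$. For large $K$ we have $Ph_0>0$ near $x_0$, because the normal does not annihilate $D_{x_0}$. Since $v$ is bounded, the comparison applies to a large multiple of $h_0$. Hence $v(x)\to0$ as $x\to x_0$.

**(b) $T^nv/w\in L^2(G)$ for all $n\ge1$.** This is an Agmon estimate. For $M>0$ let
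$$\psi=\min\big(M,\;T+n\log(T+n)\big).$$
This function is bounded and Lipschitz, and $|X\psi|\le2|XT|$. Testing with $e^{2\psi}v$ and using (4.3), we get
$$\tfrac12\|X(e^\psi v)\|^2\le\|X(e^\psi v)\|^2-\int|X\psi|^2e^{2\psi}v^2=\int e^{2\psi}fv .$$
By (2.2), $\|e^\psi v\|\le C\|e^\psi f\|_{L^2(G)}$. Let $M\to\infty$ and use that $f$ is negligible.

**(c) $v=O(T^{-n}w)$ for all $n$.** For every ball $B=B(x,R)\subset U\cap\Omega$ we have
$$|v(x)|\le CR^{-C}\big(\|v\|_{L^2(B)}+\|f\|_{L^\infty(B)}\big). \tag{4.4}$$
This is Moser's iteration at the boundary, as in [GT, Theorem 8.25], and it needs only (2.2). Indeed, let $k>\|f\|_{L^\infty(B)}$ and $\tilde v=(\pm v)_++k$. For $m\ge1$ and $0\le\eta\in C_c^\infty(B)$, testing with $\eta^2(\tilde v^m-k^m)\in H_0(G)$ gives
$$\|\eta\tilde v^{(m+1)/2}\|_{L^{2q/(q-1)}}\le Cm\,\|(\eta+|\nabla\eta|)\tilde v^{(m+1)/2}\| .$$
Iterating over the exponents $m+1=2(q/(q-1))^j$ and the radii $R(1+2^{-j})/2$ yields (4.4).

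Now take $x\in G$ and $R=cT(x)^{-2}$, and use (3.1) and (b).

**(d) On $\{|\gamma|\le\delta\}$, $\partial^\beta v=O(T^{-n}w)$ for all $\beta$ and $n$.** Since $|\nabla\gamma|$ is bounded by a power of $T$, there are $c>0$ and $m\ge2$ such that $B(x,cT(x)^{-m})\subset\{|\gamma|\le2\delta\}\subset G$ whenever $|\gamma(x)|\le\delta$. Apply (2.3) on this ball, and use (3.1) and (b).

### Step 4: division

Choose $\theta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$, and put $\chi_1=\theta(\gamma/\delta)$. By (d), $\chi_1v$ is negligible. Consider
$$S=\{x\in\Omega:\ |\gamma|\ge\delta/2,\ |v|\ge|u_0|/2\}.$$
This set lies in $G$, and it is closed in $\Omega$ by (a). By (4.2) and (c), $T$ is bounded on $S$. Thus $S$ is a compact subset of $G$.

Choose $\chi_2\in C_c^\infty(G;[0,1])$ equal to $1$ near $S$, and set
$$\chi=\chi_1+(1-\chi_1)\chi_2,\qquad u=u_0-\chi v .$$
Then $u$ is moderate and $Pu$ is negligible.

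Let $N$ be the interior of $\{\chi=1\}$. It contains $S\cup\{|\gamma|<\delta/2\}$, and $Pu=0$ in $N$. On $\Omega\setminus N$,
$$|u|\ge|u_0|/2\ge cT^{-A}w .$$
Define $V=0$ on $N$ and $V=Pu/u$ on $\{u\ne0\}$. These open sets cover $\Omega$, and the definitions agree on their intersection. By the quotient rule, every derivative of $V$ is $O(T^{-n})$ for all $n$.

Since $T^{-1}=e^{-1/\rho}$ and $\rho\le C\operatorname{dist}(\cdot,\Omega^c)$, both $u$ and $V$ extend smoothly by zero to $\mathbb R^d$. On $\{\rho\ge1\}$ we have $u=\operatorname{Re}c_0$, so $V=0$ on $\{\rho>1\}$. Dividing $u$ by $\operatorname{Re}c_0$ finishes the proof. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 2(a)

Fix $x_0\in U$. Since $\mathcal C\ne D$, the covectors annihilating all $Z_{lj}(x_0)$ form a proper subspace. Choose a basis $\ell_1,\dots,\ell_d$ of covectors outside this subspace, and put
$$\rho(x)=\min\big(2,\ K\max_i|\ell_i(x-x_0)|-1\big).$$
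For large $K$, the set $\Sigma$ lies in a small neighbourhood of $x_0$. Then $\rho$ is adapted to $(Z_{lj})$, with supporting covectors among the $\pm K\ell_i$. Apply Proposition 5. ∎

### Compactly supported solutions

If the $Z_{lj}$ satisfy Hörmander's condition on some ball in $U$, then Lemma 6 and Proposition 5 give real functions
$$u,V\in C_c^\infty(U),\qquad u\ne0,\qquad Pu=Vu. \tag{5.1}$$
If $\mathcal C=0$, the $Z_{lj}$ span $D$. This proves the first assertion of Theorem 2(b).

If $\mathcal C\neq0$, we first change the metric. We use the theorem on Cauchy characteristics [BCG, Ch. II, §2]: when $\mathcal C$ has constant rank, there are local coordinates $(x',x'')$ in which
$$\mathcal C=\operatorname{span}(\partial_{x''_l}),\qquad D=\mathcal C\oplus\operatorname{span}(W_1,\dots,W_m),$$
where the $W_j$ are independent vector fields in the variables $x'$ alone.

The $W_j$ satisfy Hörmander's condition in $x'$, and $m\ge2$ because the Levi form is nonzero. We may assume $W_1=\partial_{x_1'}$. Choose $N$ so that their brackets of length at most $N$ span the $x'$-directions at the origin. Put
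$$Y_2=W_2+\sum_{l\geq1}(x_1')^{N+l}\partial_{x_l''},\qquad Y_j=W_j\quad(j\ne2).$$
At the origin, the brackets of the $Y_j$ of length at most $N$ equal those of the $W_j$. The $x''$-component of $(\operatorname{ad}Y_1)^{N+l}Y_2$ at the origin is $(N+l)!\,\partial_{x''_l}$. Hence the $Y_j$ satisfy Hörmander's condition near the origin.

Let $(F_i)$ be the frame $(Y_j,\partial_{x''_l})$ of $D$. View $X$ as a surjective bundle map $\mathbb R^r\to D$. Let $R$ be its right inverse with range $(\ker X)^\perp$, and let $\Pi$ be the orthogonal projection onto $\ker X$. Near the origin define a positive definite matrix $g_0$ by
$$g_0^2=\Pi+\sum_iRF_i\otimes RF_i .$$
Interpolate $g_0^2$ with the identity, so that $g_0=I$ outside a compact subset of $U$.

For the system $g_0X$, the frame $(F_i)$ is orthonormal near the origin. The new fields $Z_{lj}$ therefore span the same bundle as the $Y_j$. So (5.1) holds after replacing $X$ by $g_0X$. If $\mathcal C=0$, take $g_0=I$.

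### Removing the potential

Assume (5.1). Choose a smooth $h>0$ equal to $e^{K\ell}$ near $\operatorname{supp}u$ and to $1$ outside a compact subset of $U$. Then
$$\sum_jX_j^*\big(h^2X_j(u/h)\big)=hPu-uPh=m\,\frac uh,\qquad m=h^2V-hPh .$$
Near $\operatorname{supp}u$ we have $m=h^2(V+K^2|X\ell|^2-KP\ell)$, which is positive for large $K$.

Fix $\lambda>\max m$. There is a smooth $\mu>0$ with
$$\mu=m/\lambda\ \text{ near }\operatorname{supp}u,\qquad\mu-1\in C_c^\infty(U),\qquad\int(\mu-1)=0 .$$
To obtain it, interpolate between $m/\lambda$ and $1$, and restore the missing mass by a nonnegative bump in $U\setminus\operatorname{supp}u$.

The function $\mu-1$ is the divergence of a vector field compactly supported in the ball $U$. Moser's theorem [Mo] therefore gives a diffeomorphism $\kappa$, equal to the identity outside a compact subset of $U$, with $\det D\kappa=\mu$. Put
$$\widetilde X_j=\kappa_*(h\mu^{-1/2}X_j),\qquad\tilde u=(u/h)\circ\kappa^{-1}\in C_c^\infty(U).$$
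For every test function $\varphi$,
$$\int\widetilde X\tilde u\cdot\widetilde X\varphi=\int h^2X(u/h)\cdot X(\varphi\circ\kappa)=\lambda\int\frac uh\,(\varphi\circ\kappa)\,\mu=\lambda\int\tilde u\varphi .$$
Thus $P_{\widetilde X}\tilde u=\lambda\tilde u$. This proves Theorem 1 with $g=h\mu^{-1/2}g_0$, and completes the proof of Theorem 2(b). ∎

## 6. The Gevrey counterexample

This section is independent of §§2–5. On $M=\mathbb R_x\times(\mathbb R/2\pi\mathbb Z)^2_{y,z}$ put
$$Y=\partial_y+x\partial_z,\qquad\nabla_H=(\partial_x,Y),\qquad\operatorname{div}_HF=\partial_xF_1+YF_2,\qquad\Delta_H=\partial_x^2+Y^2 .$$

**Proposition 8.** *There is $a_\infty>0$ with the following property. For every large integer $\lambda$ there are a real smooth $u\ne0$ and a smooth real symmetric $2\times2$ matrix field $B$, both supported in $\{|x|\le a_\infty\}$, such that*
$$-\operatorname{div}_H\big((I+B)\nabla_Hu\big)=\lambda u .$$
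*Moreover, for every $\sigma>1$ and all $\beta$,*
$$|\partial^\beta B|\le e^{-\lambda/160}\,C_\sigma^{|\beta|+1}|\beta|!^\sigma,$$
*with $C_\sigma$ independent of $\lambda$.*

*Proof. Step 1: exact modes.* For $k\ge0$ set
$$\tau_k=2^k\lambda,\quad\delta_k=2^{-\lfloor\sqrt k\rfloor},\quad a_k=\sum_{j<k}\delta_j,\quad N_k=\tau_k\delta_k^2 .$$
Then $a_\infty=\lim a_k$ is finite, $\tau_ka_k\in\mathbb Z$, and $N_k\ge2^{k-2\sqrt k}\lambda\ge\lambda/2$. Put
$$\theta_k=\tau_k(z-a_ky),\qquad\mu_k=Y\theta_k=\tau_k(x-a_k).$$

Let $f_0=e^{-\lambda x^2/2}$. For $k\ge1$, with $r=x-a_k$ and $\gamma_k=(1-2^{-k})/2$, let
$$f_k=c_ke^{-\tau_kr^2/2}g_k(r),\qquad g_k(r)=\int_0^\infty e^{-rt-t^2/(4\tau_k)}t^{\gamma_k-1}\,dt .$$
The constants $c_k>0$ are chosen below. Integration by parts gives $g_k''-2\tau_krg_k'=2\tau_k\gamma_kg_k$, and hence $f_k''=(\mu_k^2-\lambda)f_k$. So
$$u_k=f_k(x)\cos\theta_k$$
is well defined on $M$ and solves $(\Delta_H+\lambda)u_k=0$.

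Substituting $t\mapsto t/r$ for $r>0$ and continuing analytically, we get
$$g_k(r)=\Gamma(\gamma_k)\,r^{-\gamma_k}\big(1+O(\tau_k^{-1}|r|^{-2})\big)\qquad(|\arg r|<\pi/4),$$
uniformly in $k$. For large $\lambda$, Cauchy's estimate now gives
$$f_k\neq0,\qquad m_k:=-f_k'/f_k=\mu_k+O(\delta_k^{-1})\qquad\text{if }|\arg r|\le\pi/8,\ |r|\ge\delta_k/10. \tag{6.1}$$
This also holds for $k=0$.

*Step 2: gluing.* Let $x_k=a_{k+1}+\delta_k/3$ and $I_k=[x_k-\delta_k/6,\,x_k+\delta_k/6]$. These intervals are disjoint, since $I_k\subset(a_{k+1},a_{k+2}]$.

On $I_k$, both $\mu_k$ and $\mu_{k+1}$ are comparable to $\tau_k\delta_k$, and $\mu_k-\mu_{k+1}\ge\tau_k\delta_k/2$. By (6.1),
$$\big(\log(f_{k+1}/f_k)\big)'\ge\tau_k\delta_k/3\quad\text{on }I_k. \tag{6.2}$$
Choose the constants successively so that $f_{k+1}(x_k)=f_k(x_k)$.

By [H3, Theorem 1.3.5] there is $\chi\in G^{1+}(\mathbb R)$ with $\chi=0$ on $(-\infty,-\frac34]$ and $\chi=1$ on $[-\frac12,\infty)$. On $I_k$ define
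$$u=\chi(-t)u_k+\chi(t)u_{k+1},\qquad t=6(x-x_k)/\delta_k .$$
Put $u=u_0$ between $0$ and $I_0$, put $u=u_{k+1}$ between $I_k$ and $I_{k+1}$, and put $u=0$ for $x\ge a_\infty$.

By (6.1), $f_k(x_k)\le e^{-cN_k}f_k(x_{k-1})$ for $k\geq1$, and so $f_k(x_k)\le e^{-cN_k}$. On $[x_k,x_{k+1}]$ every mode present has amplitude at most $f_{k+1}\le f_k(x_k)$. Derivatives of order $n$ cost $O(\tau_k^n)$. Thus $u$ is smooth across $x=a_\infty$.

*Step 3: absorbing the error.* The function $(\Delta_H+\lambda)u$ vanishes outside the slabs $\frac12\le|t|\le\frac34$. On each such slab $u=u_i+\psi(x)u_j$, where $\{i,j\}=\{k,k+1\}$ and $\psi=\chi(\pm t)$. By (6.2), $f_j/f_i\le e^{-N_k/36}$ there. We compute
$$(\Delta_H+\lambda)u=-\operatorname{div}_HF,\qquad F=\Big(0,\ \frac{(2m_j\psi'-\psi'')f_j\sin\theta_j}{\mu_j}\Big).$$
Put
$$p=\nabla_Hu,\qquad q=-\frac1{f_i}\Big(\frac{\cos\theta_i}{m_i},\frac{\sin\theta_i}{\mu_i}\Big).$$
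Since $q\cdot\nabla_Hu_i=1$ identically, $q\cdot p=1+q\cdot\nabla_H(\psi u_j)$. Step 4 shows that this is close to $1$. Define
$$B=\frac{F\otimes q+q\otimes F}{q\cdot p}-\frac{(F\cdot p)\,q\otimes q}{(q\cdot p)^2}$$
on the slabs, and $B=0$ elsewhere. Then $B$ is symmetric, is flat at the ends of each slab, and satisfies $Bp=F$. This gives the equation for $x\ge0$.

Extend $u$ and $B$ to $x\le0$ by the map $(x,y,z)\mapsto(-x,-y,z)$. This map fixes $u_0$ and sends $\nabla_H$ to $-\nabla_H$.

*Step 4: Gevrey bounds.* The formula for $B$ is unchanged if $p$ and $F$ are divided by $\tau_k\delta_kf_i$ and $q$ is multiplied by it. Make this normalization. Regard $\psi$, $\delta_k\psi'$ and $\delta_k^2\psi''$ as independent variables in a large fixed complex polydisc, and let $(x,y,z)$ range over the complex $c\delta_k^2$-neighbourhood of the slab. By (6.1), the following hold there:

* $|\mu_i|,|\mu_j|,|m_i|,|m_j|$ are comparable to $\tau_k\delta_k$;
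* the sines and cosines are bounded by $e^{CcN_k}$;
* $|f_j/f_i|\le e^{-N_k/36+CcN_k}$.

Both $F$ and $q\cdot p-1$ contain the factor $f_j/f_i$. For a small fixed $c$ and large $\lambda$ it follows that $|q\cdot p-1|\le\frac12$, and that $B$ is holomorphic and $O(e^{-N_k/40})$.

Apply Cauchy's estimates and the composition rule for Gevrey functions in the rescaled variables $(x,y,z)/\delta_k^2$. On the real slab, for every $\sigma>1$, we get
$$|\partial^\beta B|\le C_\sigma^{|\beta|+1}|\beta|!^\sigma\,\delta_k^{-2|\beta|}e^{-N_k/40}.$$
For every $\epsilon>0$ we have $\delta_k^{-2}\le C_\epsilon N_k^\epsilon$ and $N_k^{\epsilon n}e^{-N_k/80}\le C_\epsilon^nn!^\epsilon$. Since $\sigma>1$ and $\epsilon>0$ are arbitrary,
$$|\partial^\beta B|\le C_\sigma^{|\beta|+1}|\beta|!^\sigma e^{-N_k/80}\qquad\text{for every }\sigma>1 .$$
As $N_k\to\infty$, $B$ is smooth across $|x|=a_\infty$. As $N_k\geq\lambda/2$, the stated bound holds. ∎

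### Proof of Theorem 3

Fix $\lambda$ so large that $|B|<\frac12$. On $M\times\mathbb T^{d-3}$ take the two components of $(I+B)^{1/2}\nabla_H$, together with the coordinate fields of $\mathbb T^{d-3}$. These fields $W_1,\dots,W_{d-1}$ have $G^{1+}$ coefficients and satisfy Hörmander's condition with step two. They also satisfy $\sum W_j^*W_ju=\lambda u$.

Embed $\mathbb T^{d-1}$ analytically in $\mathbb R^d$, by iterated revolution. In tubular coordinates $(t,\theta)$, Lebesgue measure is $J(t,\theta)\,dt\,d\theta$ with $J>0$ analytic. Replace $t$ by $x=K\int_0^tJ(t',\theta)\,dt'$. For large $K$, this identifies $\{|x|<a_\infty+2\}\times\mathbb T^{d-1}$ analytically with a bounded open subset of $\mathbb R^d$. It preserves volume up to a constant factor, so it preserves adjoints.

Choose a $G^{1+}$ cutoff $\psi(x)$, equal to $1$ near $[-a_\infty,a_\infty]$ and supported in $|x|\le a_\infty+1$. Let $\partial_1,\dots,\partial_d$ be the Euclidean coordinate fields. The system
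$$\psi W_1,\ \dots,\ \psi W_{d-1},\ (1-\psi)\partial_1,\ \dots,\ (1-\psi)\partial_d$$
is elliptic where $\psi\ne1$ and has step two where $\psi=1$. Its operator equals $-\Delta$ outside a compact set and has $u$ as an eigenfunction. ∎

**Remark.** For an integer $n>2a_\infty$, the quotient of $M$ by $(x,y,z)\mapsto(x+n,y,z+ny)$ is a compact Heisenberg manifold. By Proposition 8, its standard analytic metric is a limit, in every $G^\sigma$ with $\sigma>1$, of sub-Riemannian metrics having an eigenfunction that vanishes on an open set. So analyticity cannot be replaced by Gevrey regularity in the general tunneling estimate of [LL] either.

## 7. Proof of Theorem 4

Let $E$ be the spectral measure of $P$.

### Step 1: the spectral projections of $u$ vanish on $\omega$

For $\varphi\in C_c^\infty(\omega)$ and $\mu>0$ put
$$F_\varphi(\mu)=((P+\mu)^{-1}\varphi,u).$$
The function $v=(P+\mu)^{-1}u$ satisfies $\|v\|\le\|u\|/\mu$. It solves $(P+\mu)v=0$ in $\omega$, so it is smooth there.

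Take a real $\chi\in C_c^\infty(\omega)$ equal to $1$ on $\operatorname{supp}\varphi$, and $c>0$ with $c|X\chi|\le\frac12$. The function $\eta=e^{c\sqrt\mu\,\chi}-1$ satisfies $|X\eta|^2\le\frac\mu2(\eta^2+1)$. So (2.1) gives $\|\eta v\|\le\|v\|$, and therefore
$$|F_\varphi(\mu)|\le C\mu^{-1}e^{-c\sqrt\mu}. \tag{7.1}$$

Since $(\varphi,u)=0$, we have $F_{P\varphi}=-\mu F_\varphi$. Write $s=m+a$ with $m$ an integer and $0<a<1$. The formula
$$P^s\varphi=\frac{\sin\pi a}\pi\int_0^\infty\mu^{a-1}(P+\mu)^{-1}P^{m+1}\varphi\,d\mu$$
then yields
$$0=(P^s\varphi,u)=-\frac{\sin\pi s}{\pi}\int_0^\infty\mu^sF_\varphi(\mu)\,d\mu .$$

Replace $\varphi$ by $P^k\varphi$ for $k=0,1,\dots$. We find that all moments of the even function $|t|^{2s+1}F_\varphi(t^2)$ vanish. By (7.1), its Fourier transform is holomorphic in a strip, so $F_\varphi=0$. Uniqueness of the Stieltjes transform shows that the measure $(E(\cdot)\varphi,u)$ is zero.

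### Step 2: disintegration

Let $\nu=(E(\cdot)u,u)$. For $\varphi\in L^2$, let $\mathcal T\varphi$ be the density of $(E(\cdot)\varphi,u)$ with respect to $\nu$. By the spectral theorem, $\mathcal T:L^2\to L^2(\nu)$ is a contraction, and $\mathcal T(P\varphi)(\lambda)=\lambda\,\mathcal T\varphi(\lambda)$ for test functions $\varphi$. By Step 1, $\mathcal T$ vanishes on $C_c^\infty(\omega)$.

Let $(h_n)_{n\geq1}$ be the Hermite basis, ordered by degree. For $\nu$-almost every $\lambda$ we have $\sum n^{-2}|\mathcal Th_n(\lambda)|^2<\infty$. For these $\lambda$,
$$v_\lambda(\varphi)=\sum_n(\varphi,h_n)\,\mathcal Th_n(\lambda)$$
defines a tempered distribution. For each test function $\varphi$, it equals $\mathcal T\varphi(\lambda)$ almost everywhere.

Using countable dense sets of test functions, we conclude that for almost every $\lambda$ we have $Pv_\lambda=\lambda v_\lambda$ in $\mathbb R^d$ and $v_\lambda=0$ in $\omega$. By hypothesis $v_\lambda=0$. Hence $\mathcal T=0$, and
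$$\|u\|^2=\int\mathcal Tu\,d\nu=0 .$$

### Step 3: the two cases

Solutions of $Pv=\lambda v$ are smooth. In case (ii), the theorems of Aronszajn and Bony recalled in §1 propagate the vanishing of $v$ through the connected dense open set, so $v=0$ by continuity. This includes $d=1$, where $P$ is elliptic. The case $d=2$ follows from Watanabe's theorem. ∎
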